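\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{\bf Global Attraction to Solitons for Schr\"odinger\\ Equation Coupled to a Particle}
\author{Claude}
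\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite energy solution of the 3D Schr\"odinger equation coupled to a
classical particle splits, in the global energy norm, into a soliton and a free wave.
Neither the data nor the coupling is assumed small, and no spatial weights are used.
The result holds under the Wiener condition, and also under weaker conditions which allow the
Fourier transform of the charge density to vanish on $o(R^2)$ concentric spheres of radius at
most $R$. Circular orbits show that this bound is sharp. The proof rests on a rigidity theorem
for nonradiating trajectories, obtained by analytic continuation and conformal mapping.
\end{abstract}

\section{Introduction}

We study the long time behavior of a complex field $\psi(x,t)$, $x\in\R^3$, interacting with a
particle at the position $q(t)\in\R^3$:
\begin{equation}\label{S}
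\left\{\begin{array}{l}
 i\dot\psi(x,t)=(-\Delta+m^2)\psi(x,t)+\rho(x-q(t)),\\[1mm]
 \ddot q(t)=\Re\displaystyle\int\psi(x,t)\,\na\overline\rho(x-q(t))\,dx .
\end{array}\right.
\end{equation}
Here $m>0$, and throughout the paper the complex charge density $\rho$ satisfies
\begin{equation}\label{ro}
 (1+|x|)^\beta\pa^j\rho\in L^2(\R^3),\qquad |j|\le2,\quad\mbox{for some }\beta>3/2 .
\end{equation}
For $|v|<2m$ the system has solitons $\psi=\psi_v(x-vt-a)$, $q=vt+a$.
Komech and Kopylova \cite{KK} proved the asymptotics
\begin{equation}\label{as}
 \dot q(t)\to v_\pm,\qquad \psi(x,t)\sim\psi_{v_\pm}(x-q(t))+W_0(t)\Psi_\pm,\qquad t\to\pm\infty,
\end{equation}
where $W_0(t)=e^{-it(-\Delta+m^2)}$. They assumed that the initial state is close to a soliton in a
weighted Sobolev norm, and that the Wiener condition holds:
\begin{equation}\label{W}
 \hat\rho(k):=(2\pi)^{-3/2}\int e^{-ik\cdot x}\rho(x)\,dx\ne0,\qquad k\in\R^3 .
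\end{equation}

Our main result is that \eqref{as} holds in $H^1(\R^3)$ for \emph{all} solutions of finite energy.
For the system \eqref{S} this confirms the conjecture on global attraction to solitons stated in
\cite{KK20}. We also weaken \eqref{W}, and we show by an example that \eqref{as} is false for
general $\rho$.

Global attraction to solitons was proved by Komech and Spohn \cite{KS} for a particle coupled to the
wave field, and by Imaykin, Komech and Mauser \cite{IKM} for the Maxwell field. These proofs combine
the explicit formula for the field radiated along light cones with the Wiener Tauberian theorem,
and they do not apply to a dispersive field. For the Klein--Gordon field the known results require
either weak coupling \cite{IKMar} or data close to a soliton \cite{IKV}; see the survey \cite{Im}.
Small data results for a tracer particle in a Bose gas are given in \cite{EFGSS,FG,Le}, and
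\cite{Ko} is a recent local result for the Maxwell--Lorentz system.
We know of no earlier result on \eqref{as} for large data.

The proof has three parts.

i) Boundedness of the energy forces the omega-limit trajectories of the particle to be nonradiating.
By the ergodic theorem, it suffices to study those which have a mean velocity. We take the idea of
omega-limit trajectories from the work of Komech and collaborators, see \cite{KoKo,KK20}.

ii) A nonradiating trajectory with a mean velocity is a uniform motion. This is the main new step.
We continue the radiation integral to large complex wave vectors, and deduce that the curves
$t-(q_1(t)\pm iq_2(t))/c$ are boundary values of conformal maps. The continuation uses the lemma of
Hartogs, in the spirit of \cite{HT}, and an argument modeled on P\'olya's treatment of gap
series \cite{Po}.

iii) Subtracting the accompanying soliton, as in \cite{IKS,KK}, we get a Volterra equation for
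$\ddot q$ with a slowly varying kernel. It gives $\ddot q\in L^2$, and then \eqref{as}.
The invertibility of its symbol under \eqref{W} is essentially Proposition 15.1 of \cite{KK}.

\section{Main Results}

\subsection{Existence of Dynamics}

Set $p=\dot q$, $\langle f,g\rangle=\int f\overline g\,dx$, $\tau_af=f(\cdot-a)$ and
$\langle t\rangle=1+|t|$. The phase space is
$\mathcal E=H^1(\R^3)\oplus\R^3\oplus\R^3$. By \cite[Proposition 2.1]{KK}, every initial state in
$\mathcal E$ defines a unique solution $(\psi,q,p)\in C(\R,\mathcal E)$, and conservation of energy gives
$\sup_t(\|\psi(t)\|_{H^1}+|p(t)|)<\infty$. Then $\dot\psi$ is bounded in $H^{-1}$, so by \eqref{S} and
\eqref{ro} the functions $\dot q,\ddot q,\dddot q$ are bounded. The field is given by
\begin{equation}\label{Duh}
 \psi(t)=W_0(t)\psi(0)-i\int_0^tW_0(t-s)\tau_{q(s)}\rho\,ds .
\end{equation}
The field momentum $\Pi(\psi)=\frac12\langle-i\na\psi,\psi\rangle$ is invariant under $W_0(t)$.
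Hence \eqref{Duh} gives $\frac d{dt}\Pi(\psi)=-\ddot q$, and the total momentum $p+\Pi(\psi)$ is conserved.

Let $X=L^1\cap L^2$. By \eqref{ro}, $\pa^j\rho\in X$ for $|j|\le2$. We use the dispersive estimate
\begin{equation}\label{disp}
 |\langle W_0(t)f,g\rangle|\le C\langle t\rangle^{-3/2}\|f\|_X\|g\|_X .
\end{equation}
By density it implies
\begin{equation}\label{weak}
 \sup_{\|g\|_X\le1}|\langle W_0(t)f,g\rangle|\to0,\qquad t\to\infty,\quad f\in L^2 .
\end{equation}
If $\sup_t\|g(t)\|_X\le1$, then expanding the square and using Young's inequality we get the first of
the following bounds. The second is its dual:
\begin{equation}\label{TT}
 \Big\|\int y(t)W_0(-t)g(t)\,dt\Big\|_{L^2}\le C\|y\|_{L^2(\R)},\qquad
 \|\langle W_0(t)f,g(t)\rangle\|_{L^2(\R)}\le C\|f\|_{L^2}.
\end{equation}

\subsection{Solitons and Main Result}

For $v\in\R^3$ put
\[
 \mu_v=m^2-v^2/4,\qquad \om_v(k)=k^2+m^2-v\cdot k=(k-v/2)^2+\mu_v,
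\]
and let $\Lambda_v=-\Delta+m^2+iv\cdot\na$ be the operator with the symbol $\om_v$. For $|v|<2m$ the
soliton profile is $\psi_v=-\Lambda_v^{-1}\rho$. The operator $\Lambda_v^{-1}$ is the convolution with
$e^{iv\cdot x/2-\sqrt{\mu_v}|x|}/(4\pi|x|)$. Therefore $\pa^j\psi_v$, $|j|\le2$, are smooth functions
of $v$ with values in $X$. Parseval's identity gives $\Re\langle\psi_v,\na\rho\rangle=0$.
Define the $3\times3$ matrix
\begin{equation}\label{M}
 M_v(\lam)=I+\int\frac{k\otimes k\,|\hat\rho(k)|^2\,dk}{\om_v(\om_v^2+\lam^2)},\qquad |v|<2m,\quad\Re\lam>0 .
\end{equation}
It extends continuously to $\Re\lam\ge0$, see Section \ref{sV}.
Denote by $N(k_0,R)$ the number of radii $s\in(0,R]$ such that $\hat\rho\equiv0$ on the sphere
$|k-k_0|=s$. In place of \eqref{W} we assume:
\begin{itemize}
\item[(A)] $N(k_0,R)=o(R^2)$ as $R\to\infty$, for each $k_0\in\R^3$.
\item[(B)] $\hat\rho/\om_v\notin L^2$ for $|v|\ge2m$.
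\item[(C)] $\det M_v(i\nu)\ne0$ for $|v|<2m$ and $\nu>\mu_v$.
\end{itemize}
Condition (B) says that there are no finite energy solitons with $|v|\ge2m$. Condition (C) is the usual
exclusion of eigenvalues embedded in the continuous spectrum of the linearization.
All three follow from \eqref{W}.

\begin{theorem}\label{main}
Let {\rm(A), (B), (C)} hold, and let $(\psi,q,p)\in C(\R,\mathcal E)$ be any solution of \eqref{S}.

i) Then $\ddot q\in L^2(\R)$, and there exist $|v_\pm|<2m$ and $\Psi_\pm\in H^1$ such that
\[
 \dot q(t)\to v_\pm,\qquad\|\psi(t)-\psi_{v_\pm}(\cdot-q(t))-W_0(t)\Psi_\pm\|_{H^1}\to0,\qquad t\to\pm\infty .
\]

ii) If in addition $\psi(0)\in L^1$, then for some $a_\pm\in\R^3$
\begin{gather*}
 \dot q(t)=v_\pm+O(|t|^{-3/2}),\qquad q(t)=v_\pm t+a_\pm+O(|t|^{-1}),\\
 \|\psi(t)-\psi_{v_\pm}(\cdot-v_\pm t-a_\pm)-W_0(t)\Psi_\pm\|_{H^1}=O(|t|^{-1}).
\end{gather*}
\end{theorem}

\begin{cor}\label{cor}
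The conclusions of Theorem \ref{main} hold in each of the following cases.

i) $\hat\rho$ has no zeros on the sphere $|k|=m$ and vanishes identically on no sphere. This includes
the Wiener condition \eqref{W}.

ii) $\rho=\alpha\rho_0$, where $\rho_0$ is radial with compact support, $\hat\rho_0\ne0$ on $|k|=m$,
and the coupling constant $\alpha\in\R$ lies outside a countable set depending on $\rho_0$ and $m$.
\end{cor}

Condition (A) alone gives relaxation of the acceleration in the mean.

\begin{theorem}\label{mean}
If {\rm(A)} holds, then $T^{-1}\int_0^T|\ddot q(t)|\,dt\to0$ as $T\to\infty$, for every finite energy
solution. Condition {\rm(A)} holds whenever $\rho\not\equiv0$ and $e^{n|x|^2}\rho\in L^1$ for all $n$.
\end{theorem}

Both the order $o(R^2)$ and the faster than Gaussian decay are sharp.

\begin{theorem}\label{circ}
For every $\ve>0$ there is a real radial $\rho$ with Gaussian decay which satisfies \eqref{ro},
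{\rm(B), (C)} and $N(k_0,R)\le\ve R^2$ for all $k_0,R$, and for which \eqref{S} has a time periodic
finite energy solution with the particle rotating along a circle.
\end{theorem}

\begin{remark}
i) The weighted data of \cite{KK} belong to $L^1$. Theorem 2.1 of \cite{KK} is printed with the
remainders $O(|t|^{-2})$ for $\dot q$ and $O(|t|^{-3/2})$ for $q$, but its proof
\cite[Section 11]{KK} yields $O(|t|^{-3/2})$ and $O(|t|^{-1})$. It is the latter rates that we extend to
large data. For the field we improve $O(|t|^{-1/2})$ to $O(|t|^{-1})$.

ii) Condition (B) is necessary for Theorem \ref{main}, since otherwise $\hat\psi_v=-\hat\rho/\om_v$
defines a soliton with $|v|\ge2m$. We do not know whether (C) can be dropped.
\end{remark}

The substitution $(\psi(t),q(t),\rho)\mapsto(\overline\psi(-t),q(-t),\overline\rho)$ preserves \eqref{S}
and (A)--(C), so we consider only $t\to+\infty$. Corollary \ref{cor}, the second statement of
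Theorem \ref{mean}, and Theorem \ref{circ} are proved in the Appendix.

\section{Omega-Limit Trajectories}

For continuous $r:\R\to\R^3$ and bounded continuous $g:\R\to\C$, define the distribution $F=F[r,g]$ on
$\R^3$ by
\begin{equation}\label{F}
 F(\varphi)=\int_\R g(t)\Big[\int e^{i\xi^2t-i\xi\cdot r(t)}\varphi(\xi)\,d\xi\Big]dt,\qquad\varphi\in C_0^\infty(\R^3).
\end{equation}
By the $L^1\to L^\infty$ dispersive estimate, the inner integral is $O(\langle t\rangle^{-3/2})$,
uniformly in $r$ and in $\varphi$ from a bounded subset of $C_0^\infty$. In particular $F$ is continuous
under locally uniform convergence of $(r,g)$ with $|g|\le1$.
In Sections \ref{sA}--\ref{sR} we prove the following rigidity theorem.

\begin{theorem}\label{rig}
Let $\dot r$ be bounded and Lipschitz, and $r(t)=o(|t|)$ as $t\to\pm\infty$. Let $g$ be Lipschitz with
$|g|=1$. Suppose that the number of radii $s\in(0,R]$ for which $\supp F[r,g]$ contains the whole sphere
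$|\xi|=s$ is $o(R^2)$. Then $r$ is constant.
\end{theorem}

Let us apply it to \eqref{S}. The paths $q_T(t)=q(T+t)-q(T)$, $T\in\R$, have compact closure
$\mathcal Q$ in $C^2_{loc}(\R)$. The maps $\bar q\mapsto\bar q_T$ form a continuous flow on $\mathcal Q$.
An \emph{omega-limit trajectory} is a limit of $q_{T_n}$ with $T_n\to\infty$.

\begin{lemma}\label{nonrad}
For every omega-limit trajectory $\bar q$, the distribution $F[\bar q,e^{im^2t}]$ vanishes on the open set
$U=\{k:\hat\rho(k)\ne0\}$.
\end{lemma}
\begin{proof}
Put $\Phi(k,t)=(k^2+m^2)t-k\cdot q(t)$. By \eqref{Duh},
\[
 e^{i(k^2+m^2)t}\hat\psi(k,t)=\hat\psi(k,0)-i\hat\rho(k)\int_0^te^{i\Phi(k,s)}ds .
\]
Hence the last integral is bounded in $L^2_{loc}(U)$. It converges in the sense of distributions as
$t\to\infty$, so its limit $F_+$ belongs to $L^2_{loc}(U)$. For $\varphi\in C_0^\infty(U)$,
\[
 \int_{-T}^\infty dt\int e^{i(k^2+m^2)t-ik\cdot q_T(t)}\varphi\,dk=\int e^{-i\Phi(k,T)}F_+\varphi\,dk .
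\]
Along $T=T_n$ the left side tends to $F[\bar q,e^{im^2t}](\varphi)$. The right side tends to zero, as one
sees by approximating $F_+\varphi$ in $L^1$ by test functions.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{mean}]
Let $\mathbb P$ be any weak limit point, as $T\to\infty$, of the probability measures
$T^{-1}\int_0^T\delta_{q_s}ds$ on $\mathcal Q$. It is invariant under the flow and is supported by
omega-limit trajectories. We apply the Birkhoff theorem to the function
$\bar q\mapsto\dot{\bar q}(0)$. Its forward and backward averages coincide almost everywhere. Thus for
$\mathbb P$-almost every $\bar q$ there is a $v\in\R^3$ such that $r(t):=\bar q(t)-vt=o(|t|)$ as
$t\to\pm\infty$. Completing the square, we get
\[
 F[\bar q,e^{im^2t}](\xi+v/2)=F[r,g](\xi),\qquad g(t)=e^{i\mu_vt-iv\cdot r(t)/2}.
\]
By Lemma \ref{nonrad} and (A) with $k_0=v/2$, Theorem \ref{rig} applies, and $\bar q(t)=vt$. Hence
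$\int|\ddot{\bar q}(0)|\,d\mathbb P=0$ for every limit point $\mathbb P$, which is the assertion.
\end{proof}

\section{Analytic Continuation}\label{sA}

In Sections \ref{sA}--\ref{sR} we assume the hypotheses of Theorem \ref{rig}. They are invariant under
translations in time and space, which multiply $F$ by smooth nonvanishing functions, and under orthogonal
transformations of $r$. So we may take $r(0)=0$. Let $\lam_j$ be the squares of the exceptional radii in
Theorem \ref{rig}, and set
\[
 \cJ(\lam)=\prod_j(1-\lam^2/\lam_j^2).
\]
Since $\#\{\lam_j\le R\}=o(R)$, the function $\cJ$ is entire, and for all $\ve,\delta>0$
\begin{equation}\label{J}
 |\cJ(\lam)|\le C_\ve e^{\ve|\lam|},\quad\lam\in\C;\qquad
 |\cJ(\lam)|\ge c_{\ve,\delta}e^{-\ve|\lam|},\quad|\Im\lam|\ge\delta|\lam| .
\end{equation}
The first bound follows from $\sum\log(1+|\lam|^2/\lam_j^2)=o(|\lam|)$. For the second, there are
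$o(|\lam|)$ factors with $\lam_j\le2|\lam|$, each of modulus at least $\delta^2$. The logarithm of the
modulus of the remaining product is at least $-2|\lam|^2\sum_{\lam_j>2|\lam|}\lam_j^{-2}=o(|\lam|)$.

For $\xi\in\C^3$ write $\xi^2=\xi\cdot\xi$, without conjugation, and define the holomorphic function
\[
 u(\xi)=\int_0^{\pm\infty}e^{i\xi^2t-i\xi\cdot r(t)}g(t)\,dt,\qquad\pm\Im\xi^2>0 .
\]
For every $b>0$ we have $|r(t)|\le|t|/(2b)+C_b$. Hence
\begin{equation}\label{E}
 |u(\xi)|\le\frac{2e^{C_b|\Im\xi|}}{|\Im\xi^2|}\qquad\mbox{if}\quad|\Im\xi|\le b\,|\Im\xi^2| .
\end{equation}

\begin{lemma}\label{cont}
The function $\cJ(\xi^2)u(\xi)$ extends holomorphically to $\{\xi\in\C^3:\xi^2\notin(-\infty,0]\}$.
\end{lemma}
\begin{proof}
{\it Step i)} Let $s>0$ be nonexceptional. Choose $\xi_0\in\R^3\setminus\supp F$ with $|\xi_0|=s$.
Take real $\xi$ in a small neighborhood $U_0$ of $\xi_0$, and small $\eta$ in a narrow cone around
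$\pm\xi_0$, so that $\pm\xi\cdot\eta\ge c|\eta|$. For $\varphi\in C_0^\infty(U_0)$ the functions
\[
 \varphi(\xi)\exp(-2t\,\xi\cdot\eta+\eta\cdot r(t)-i\eta^2t),\qquad\pm t\ge0,
\]
form a bounded set in $C_0^\infty$. By dominated convergence, as in \eqref{F}, the functions $u(\xi+i\eta)$
have distributional limits on $U_0$ as $\eta\to0$ in either cone. The difference of these limits is
$F=0$. The edge-of-the-wedge theorem \cite{Ru} states that holomorphic functions in two opposite wedges
with equal distributional boundary values have a common holomorphic extension to a neighborhood of the
edge. Thus $u$ extends to a complex neighborhood of $\xi_0$. By the identity theorem, the extension agrees
with $u$ on both sides of the hypersurface $\Im\xi^2=0$.

{\it Step ii)} The quadric $Q_s=\{\xi\in\C^3:\xi^2=s^2\}$ is a connected complex manifold. The set
$O\subset Q_s$ of points near which $u$ extends is open and nonempty. We show that it is closed.
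Near a point of $\overline O$ take holomorphic coordinates $(\lam,\theta)$ with $\lam=\xi^2$, in which this
point is $(s^2,0)$ and $\theta\in\C^2$ ranges over a polydisc of radius $3\delta$. Choose
$(s^2,\theta^0)\in O$ with $\max_l|\theta_l^0|<\delta$, and expand
$u=\sum_ju_j(\lam)(\theta-\theta^0)^j$. In a small disc around $s^2$ the coefficients are holomorphic and
$|u_j|\le C^{|j|+1}$. For nonreal $\lam$, the Cauchy estimates give
\[
 \limsup_{|j|\to\infty}|j|^{-1}\log|u_j(\lam)|\le-\log(2\delta).
\]
These functions are subharmonic and uniformly bounded above. By the mean value inequality and dominated
convergence, the bound holds locally uniformly in the whole disc (the lemma of Hartogs). Hence the series
converges near $(s^2,0)$, and $O=Q_s$.

{\it Step iii)} Now let $s$ be exceptional. Then $u(\ka n)$ is holomorphic for $n\in Q_1$ and
$0<|\ka-s|<\ve_0$. The integrals $I_j(n)=\oint_{|\ka-s|=\ve}(\ka-s)^ju(\ka n)\,d\ka$ are holomorphic in
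$n$ and independent of $\ve<\ve_0$. For real $n$, \eqref{E} gives $|u(\ka n)|\le C/|\Im\ka|$. On the
circle, $|(\ka-s)^2-\ve^2|=2\ve|\Im\ka|$. Therefore $I_{j+2}-\ve^2I_j=O(\ve^{j+2})$. Letting $\ve\to0$ we
get $I_j(n)=0$ for $j\ge1$ and real $n$, hence for all $n\in Q_1$. Thus $(\xi^2-s^2)u(\xi)$ is holomorphic
near $Q_s$.
\end{proof}

\section{Bounds in the Half-Plane}

Put $V=\sup|\dot r|$ and $z=r_1+ir_2$. Fix $c\in\C$ with $|c|>V$. For $\si\in\R$ define
\begin{equation}\label{ga}
 \ga(t)=t-\frac{z(t)}c,\qquad b_\si(t)=g(t)\exp\Big(i\si^2t-i\si r_3(t)-\frac{ic}4\overline z(t)\Big),
\end{equation}
\[
 f_\si(\lam)=\int_0^{\pm\infty}e^{i\lam\ga(t)}b_\si(t)\,dt,\qquad\pm\Im\lam>0 .
\]
Note that $|b_\si(t)|=e^{o(|t|)}$ does not depend on $\si$. Consider the complex vectors
\[
 \xi(\ka,\zeta)=\Big(\ka\frac{\zeta+\zeta^{-1}}2,\ i\ka\frac{\zeta-\zeta^{-1}}2,\ \si\Big).
\]
They satisfy $\xi^2=\ka^2+\si^2$ and $\xi\cdot r=\ka(\zeta z+\zeta^{-1}\overline z)/2+\si r_3$. Hence
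\begin{equation}\label{fu}
 f_\si(\ka^2)=u(\xi(\ka,2\ka/c)).
\end{equation}
By Lemma \ref{cont}, $\cJ(\lam+\si^2)f_\si(\lam)$ is holomorphic for $\Re\lam>0$.
Fix $R_0=1+|c|^2$ and $\theta_0\in(\pi/4,\pi/2)$ with $\sin\theta_0>V/|c|$.
Since $|\dot\ga-1|\le V/|c|$, there is a $c_0>0$ such that
\begin{equation}\label{ray}
 \Im(\lam\ga(t))\ge c_0|\lam||t|\qquad\mbox{for}\quad\pm t\ge0,\quad\theta_0\le\pm\arg\lam\le\pi/2 .
\end{equation}

\begin{lemma}\label{bound}
For all $\ve,\delta>0$ there is a $C$, independent of $\si\in\R$, such that
\[
 |f_\si(\lam)|\le Ce^{\ve(|\lam|+\si^2)}\qquad\mbox{for}\quad\Re\lam\ge R_0,\quad|\Im\lam|\ge\delta|\lam| .
\]
\end{lemma}
\begin{proof}
All constants below are independent of $\si$.

{\it Step i)} In \eqref{fu} we have $|\Im\xi|\le C|\lam|$, where $\lam=\ka^2$. So \eqref{E} gives
\begin{equation}\label{crude}
 |f_\si(\lam)|\le C_\delta e^{C_\delta|\lam|},\qquad\Re\lam\ge R_0,\quad|\Im\lam|\ge\delta|\lam| .
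\end{equation}
We claim that
\begin{equation}\label{type}
 |\cJ(\lam+\si^2)f_\si(\lam)|\le C_\ve e^{C|\lam|+\ve\si^2},\qquad\Re\lam\ge R_0 .
\end{equation}
By \eqref{crude} and \eqref{J}, it suffices to consider $\sqrt\lam=\ka_0(1+iy/2)$ with $\ka_0>0$ and
$y\in[-1/2,1/2]$. For $|w|\le1$ put
\[
 \ka(w)=\ka_0(1+w/2),\qquad\zeta(w)=e^{i\theta}\big(1+A(1-w^2)\big),\qquad\xi(w)=\xi(\ka(w),\zeta(w)).
\]
We choose $\theta\in\R$ and $0\le A\le C\ka_0$ so that $\zeta(iy)=2\sqrt\lam/c$. This is possible since
$|2\sqrt\lam/c|\ge1$. Note that $|\zeta(w)|\ge1$ and $|\arg\ka(w)|\le\pi/6$. By Lemma \ref{cont}, the function
\[
 H(w)=(1-w^2)\cJ(\xi(w)^2)u(\xi(w))
\]
is holomorphic in the closed disc. On $|w|=1$ we have $|1-w^2|=2|\Im w|$. Comparing $\xi(w)$ with the real
vector $\xi(\Re\ka(w),e^{i\theta})$, we obtain there
\[
 |\Im\xi(w)|\le C\ka_0^2|\Im w|,\qquad|\Im\xi(w)^2|\ge\ka_0^2|\Im w|/2 .
\]
Hence \eqref{E} and \eqref{J} give $|H|\le C_\ve e^{C\ka_0^2+\ve\si^2}$ on the circle. The maximum principle
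at $w=iy$ yields \eqref{type}.

{\it Step ii)} By \eqref{ray}, $f_\si$ is bounded for $\Re\lam\ge R_0$, $|\arg\lam|\ge\theta_0$.
Let $\Sigma=\{\Re\lam\ge R_0,\ |\arg\lam|\le\theta_0\}$. By \eqref{J} and \eqref{type}, the function
$\cJ(\lam+\si^2)f_\si(\lam)e^{-\ve\lam/\cos\theta_0}$ is bounded by $C_\ve e^{\ve\si^2}$ on $\pa\Sigma$. It
is of exponential type in $\Sigma$, and $2\theta_0<\pi$. By the Phragm\'en--Lindel\"of theorem the same bound
holds in $\Sigma$. Thus, for every $\ve>0$,
\begin{equation}\label{PL}
 |\cJ(\lam+\si^2)f_\si(\lam)|\le C_\ve e^{\ve(|\lam|+\si^2)},\qquad\lam\in\Sigma .
\end{equation}

{\it Step iii)} Let $\lam\in\Sigma$ and $|\Im\lam|\ge\delta|\lam|$. If $|\lam|\le\ve\si^2/C_\delta$, the lemma
follows from \eqref{crude}. Otherwise $|\Im(\lam+\si^2)|\ge\delta'|\lam+\si^2|$ with
$\delta'=\delta'(\ve,\delta)>0$, and the lemma follows from \eqref{PL} and the lower bound in \eqref{J}.
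\end{proof}

\section{Rigidity of Nonradiating Trajectories}\label{sR}

\subsection{Conformal Extension}

Since $\Re\dot\ga\ge1-V/|c|>0$, the curve $\Gamma=\ga(\R)$ is a Lipschitz graph of class $C^1$ over the real
axis. Denote by $D^+$ and $D^-$ the domains above and below it, and put
\[
 h=\sup_t\Im\ga(t)\le\infty,\qquad D=D^+\cap\{\Im w<h\},\qquad\Gamma_0=\Gamma\cap\{\Im w<h\}.
\]
Each component of $D$ is simply connected and lies above a single arc of $\Gamma_0$. We use the following
boundary uniqueness property: a function holomorphic on one side of a $C^1$ arc, continuous up to the arc
and zero on it, vanishes identically.

\begin{prop}\label{Theta}
There is a function $\Theta$, holomorphic in $D$ and continuous on $D\cup\Gamma_0$, such that
$\Im\Theta\ge0$ and $\Theta(\ga(t))=t$ for $\ga(t)\in\Gamma_0$.
\end{prop}
\begin{proof}
By boundary uniqueness, it suffices to prove this with $h$ replaced by $\Im\ga(t_0)$ for an arbitrary $t_0$.
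After a translation, $t_0=0$. So in this proof $h$ stands for $0$.

{\it Step i)} Define the locally Lipschitz function $G_\si$ on $\Gamma$ by
$G_\si(\ga(t))=b_\si(t)/\dot\ga(t)$. We show that it extends holomorphically to $D$, continuously up to
$\Gamma_0$, and that
\begin{equation}\label{G}
 |G_\si(w)|\le C_\ve(w)e^{\ve\si^2},\qquad w\in D,\quad\si\in\R,\quad\ve>0 .
\end{equation}
Put $\lam_\pm=R_0(1\pm i)$ and
\[
 \mathcal C_\si(w)=\sum_\pm\pm\int_0^{\pm\infty}\frac{e^{i\lam_\pm(\ga(t)-w)}}{\ga(t)-w}\,b_\si(t)\,dt,\qquad w\notin\Gamma .
\]
The integrals converge exponentially. They are holomorphic in $w$, and bounded in $\si$ for fixed $w$.
Since $(e^{i\lam w}-1)/w$ is entire, near any point of $\Gamma$ the function $\mathcal C_\si$ differs by a
holomorphic function from the Cauchy integral $\int G_\si(w')(w'-w)^{-1}dw'$ over a bounded arc. By the
Plemelj formulas, $\mathcal C_\si$ has continuous limits on $\Gamma$ from $D^+$ and from $D^-$, and their
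difference is $2\pi iG_\si$.

Let $L_\pm(\theta)=\lam_\pm+e^{\pm i\theta}[0,\infty)$. For $w=-iy$ with $y>0$, \eqref{ray} gives
\[
 \frac{e^{i\lam_\pm(\ga(t)-w)}}{\ga(t)-w}=-i\int_{L_\pm(\theta_0)}e^{i\lam(\ga(t)-w)}d\lam,\qquad\pm t\ge0 .
\]
By the Fubini theorem,
\begin{equation}\label{Pol}
 \mathcal C_\si(w)=-i\sum_\pm\pm\int_{L_\pm(\theta)}e^{-i\lam w}f_\si(\lam)\,d\lam
\end{equation}
for such $w$ and $\theta=\theta_0$. Lemma \ref{bound} allows us to rotate the rays to any
$\theta\in(0,\theta_0]$. It also shows that the right side of \eqref{Pol} is holomorphic in the sector where
$\Im(e^{i\theta}w)<0$ and $\Im(e^{-i\theta}w)<0$. As $\theta\to0$, these sectors exhaust the half-plane
$\Im w<0$. We obtain a holomorphic function $\mathcal H_\si$ in this half-plane, with
$|\mathcal H_\si(w)|\le C_\ve(w)e^{\ve\si^2}$. It equals $\mathcal C_\si$ on the connected set
$D^-\cap\{\Im w<0\}$. Therefore $(\mathcal C_\si-\mathcal H_\si)/(2\pi i)$ is the required extension to $D$.

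{\it Step ii)} By \eqref{ga}, $G_0\ne0$ on $\Gamma$, and $G_\si G_{-\si}=e^{2i\si^2t}G_0^2$ at the point
$\ga(t)$. For $s=2\si^2>0$ put $E_s=G_\si G_{-\si}/G_0^2$. This function is meromorphic in $D$, and it is
continuous near $\Gamma_0$ with the boundary values $e^{ist}$. By boundary uniqueness, $E_s^n=E_{ns}$ for
$n=1,2,\dots$. In particular $E_1=E_{1/n}^n$ for all $n$, so $E_1$ has neither zeros nor poles. If
$G_0(w)\ne0$, then \eqref{G} gives
\[
 |E_1(w)|^n=|E_n(w)|\le C_\ve'(w)e^{\ve n}
\]
for all $n$ and $\ve$. Hence $|E_1|\le1$ in $D$. It remains to set $\Theta=-i\log E_1$, choosing in each
component of $D$ the branch with the boundary values $t$.
\end{proof}

\begin{cor}\label{ext}
i) If $\Im\ga(0)<h$, then $z$ extends holomorphically to an upper half-disc centered at $t=0$, continuously
up to the diameter.

ii) If $h=\infty$, then $z$ extends in the same way to the upper half-plane $\C^+$, and
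$|z(t)|\le C(1+|t|)^4(\Im t)^{-2}$ there.
\end{cor}
\begin{proof}
Let $\phi:\C^+\to D^+$ be a conformal map. By Carath\'eodory's theorem it extends to a homeomorphism of the
closures in the Riemann sphere, and we may assume $\phi(0)=\ga(0)=0$ and $\phi(\infty)=\infty$. The function
$S=\Theta\circ\phi$ is real and nonconstant on the real axis near $0$, so it extends to a neighborhood of $0$
by reflection. Since $\Im S\ge0$ above the axis, $S'(0)>0$. Then $\phi\circ S^{-1}$ is an extension of $\ga$
to an upper half-disc. This proves i), because $z=c(t-\ga)$.

If $h=\infty$, then $S$ is entire, real on $\R$, and maps $\C^+$ into itself. By the Herglotz representation
it is affine. So $\ga$ extends to a conformal map of $\C^+$ onto $D^+$. The domain $D^+$ omits the ray
$-i[0,\infty)$, hence a branch of $\sqrt{i\ga}$ maps $\C^+$ into itself. Such a function is bounded by
$C(1+|t|)^2/\Im t$, which proves ii).
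\end{proof}

\subsection{Proof of Theorem \ref{rig}}

The reflection $r_2\mapsto-r_2$ preserves the hypotheses and replaces $z$ by $\overline z$. If both $z$ and
$\overline z$ extend upward from an interval, then so do the real functions $r_1,r_2$. By the reflection
principle they are then holomorphic on both sides of the interval.

{\bf I.} Suppose that $r$ is unbounded. After a rotation, $z$ is unbounded. Then $h=\infty$ for a suitable
$c$ with $|c|>V$, and the same is true for $\overline z$. By Corollary \ref{ext} ii), $r_1$ and $r_2$ are
entire, and are bounded by $C(1+|t|)^4|\Im t|^{-2}$. The mean value inequality for $\log|r_j|$ on circles of
radius $1$ gives $|r_j(t)|\le C(1+|t|)^4$. So $r_1,r_2$ are polynomials. Since they are $o(|t|)$ on $\R$,
they are constant, which is a contradiction.

{\bf II.} Suppose that $r$ is bounded and $V>0$. Choose $t_n$ with $|\dot r(t_n)|\to V$, and pass to a
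locally uniform limit of $(r(t_n+\cdot)-r(t_n),\,g(t_n+\cdot))$. The support of $F$ does not increase in the
limit, so the hypotheses are preserved. After a rotation we may therefore assume that
\[
 z(0)=0,\qquad\dot z(0)=V=\sup|\dot r| .
\]
Since $z\not\equiv0$, we have $h>0$ for a suitable $c$, and likewise for $\overline z$. By
Corollary \ref{ext} i), $z$ is holomorphic in a disc around $0$. Being bounded on $\R$, it is not linear on $\R$.
The same argument applies at each real point, so $z$ is real analytic on $\R$, and near $0$
\[
 \dot z(t)=V+bt^n+O(t^{n+1}),\qquad b\ne0,\quad n\ge1 .
\]

{\it Step i)} We find points $t_1=se^{i\theta}\in\C^+$, with $\theta$ fixed and $s\to0+$, such that
$c:=\dot z(t_1)$ satisfies
\begin{equation}\label{choice}
 |c|>V,\qquad h\ge c_1s^n,
\end{equation}
where $c_1>0$ does not depend on $s$. The first inequality holds for small $s$ if $\Re(be^{in\theta})>0$.

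If $n=1$, then $b=i\ddot r_2(0)$, because $|\dot z|$ is maximal at $0$. After a reflection,
$\ddot r_2(0)<0$. Then $r_2$ takes a negative value, and we choose $\theta=\pi/2$.
If $n\ge2$, we first arrange by a reflection that either $r_2$ takes a negative value or $r_2\equiv0$. Then we
choose $\theta\in(0,\pi)$ with $\Re(be^{in\theta})>0$ and $\Im(be^{in\theta})\ne0$.

If $r_2(t_*)<0$, then $h\ge-\Im(z(t_*)/c)\to-r_2(t_*)/V>0$ as $s\to0$. If $r_2\equiv0$, then $z$ is real and
takes both signs, so $h\ge\mathrm{const}\,|\Im(1/c)|\ge c_1s^n$. This proves \eqref{choice}.

{\it Step ii)} For this $c$ we have $\dot\ga(t_1)=0$. On the segment $[0,t_1]$,
\[
 |\dot\ga(t)|=|1-\dot z(t)/\dot z(t_1)|\le Cs^n,\qquad\mbox{hence}\qquad|\ga(t)|\le Cs^{n+1}<h
\]
for small $s$. Since $\Re\dot\ga(0)>0$, the map $\ga$ sends a small upper half-neighborhood of $0$ into $D$.
There $\Theta(\ga(t))=t$, by boundary uniqueness. This identity continues analytically along $(0,t_1]$ as long
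as $\ga(t)$ stays in $D$. The point $\ga(t)$ cannot reach the height $h$. It cannot reach $\Gamma_0$ either,
since $\Theta$ is real on $\Gamma_0$ while $\Im t>0$. Thus $\ga(t_1)\in D$, and $\Theta(\ga(t))=t$ near $t_1$.
This contradicts $\dot\ga(t_1)=0$. Therefore $V=0$, and Theorem \ref{rig} is proved. \qed

\section{Volterra Equation for the Acceleration}\label{sV}

We return to the system \eqref{S} and assume (A), (B), (C). On an interval $[T,T']$ where $|p|\le\overline v<2m$,
put $\Psi(t)=\psi(t)-\tau_{q(t)}\psi_{p(t)}$. Then
\begin{equation}\label{Psi}
 \Psi(t)=W_0(t-T)\Psi(T)-\int_T^tW_0(t-s)\,\ddot q(s)\cdot\tau_{q(s)}\na_v\psi_{p(s)}\,ds .
\end{equation}
Since $\ddot q=\Re\langle\Psi,\tau_q\na\rho\rangle$, we obtain
\begin{equation}\label{Vol}
 \ddot q(t)+\int_T^tK(t,s)\ddot q(s)\,ds=f_T(t):=\Re\langle W_0(t-T)\Psi(T),\tau_{q(t)}\na\rho\rangle,
\end{equation}
where
\[
 K_{jl}(t,s)=\Re\langle W_0(t-s)\tau_{q(s)}\pa_{v_l}\psi_{p(s)},\tau_{q(t)}\pa_j\rho\rangle .
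\]
By \eqref{disp}, $|K(t,s)|\le C_0\langle t-s\rangle^{-3/2}$, with $C_0$ depending only on $\rho$, $m$ and
$\overline v$. We have $\pa_{v_l}\hat\psi_v=-k_l\hat\rho/\om_v^2$. So for a uniform motion with velocity $v$
the kernel equals $K_v(t-s)$, where
\[
 K_v(t)=\int k\otimes k\,\frac{|\hat\rho|^2}{\om_v^2}\sin(\om_vt)\,dk .
\]
The bound by $C_0\langle t\rangle^{-3/2}$ shows that $K_v\in L^1(0,\infty)$ and that it depends continuously on
$v$ in this space. Moreover, $M_v(\lam)=I+\int_0^\infty e^{-\lam t}K_v(t)\,dt$. This gives the continuous
extension of \eqref{M} to $\Re\lam\ge0$.

\begin{lemma}\label{inv}
The matrix $M_v(\lam)$ is invertible for $|v|<2m$ and $\Re\lam\ge0$.
\end{lemma}
\begin{proof}
Let $M_v(\lam)e=0$ with $e\in\C^3$. If $\lam^2\notin\R$, then the imaginary part of $M_v(\lam)e\cdot\overline e$
shows that $(k\cdot e)\hat\rho(k)\equiv0$. Hence $|e|^2=M_v(\lam)e\cdot\overline e=0$. If $\lam^2>-\mu_v^2$, then
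$M_v(\lam)\ge I$, and by continuity this also holds at $\lam=\pm i\mu_v$. The remaining points are $\lam=\pm i\nu$
with $\nu>\mu_v$. They are covered by (C), since $M_v(-i\nu)=\overline{M_v(i\nu)}$.
\end{proof}

We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}. It states that if $K\in L^1(0,\infty)$ and
$I+\int_0^\infty e^{-\lam t}K\,dt$ is invertible for $\Re\lam\ge0$, then $\delta+K$ has a convolution inverse
$\delta+R$ with $R\in L^1(0,\infty)$. Inversion is continuous in this Banach algebra. Hence the inverses of
$\delta+K_v$, $|v|\le\overline v$, have norms bounded by a constant $C_1$.

\begin{lemma}\label{slow}
There exist $N,\ve,C>0$, depending only on $\rho$, $m$ and $\overline v$, with the following property. Let
$\cK y(t)=\int_T^t\tilde K(t,s)y(s)\,ds$, where $|\tilde K(t,s)|\le3C_0\langle t-s\rangle^{-3/2}$. Suppose that on
every subinterval of $[T,T']$ of length at most $2N$ we have $|\tilde K(t,s)-K_v(t-s)|\le\ve$ with some
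$|v|\le\overline v$. Then
\[
 \|y\|_{L^n(T,T')}\le C\|y+\cK y\|_{L^n(T,T')},\qquad y\in C[T,T'],\quad n=1,2,\infty .
\]
\end{lemma}
\begin{proof}
Let $\chi_a(t)=\max(0,1-|t-a|/N)$ and $f=y+\cK y$. On $[T,T']\cap[a-N,a+N]$ we have
$(I+\cK)\chi_ay=\chi_af+[\cK,\chi_a]y$. Replacing $\tilde K$ by $K_v$ on this interval, we get
\[
 \|\chi_ay\|_n\le C_1\big(\|\chi_af\|_n+\|[\cK,\chi_a]y\|_n+2N\ve\|\chi_ay\|_n\big).
\]
We take $\ve=1/(4NC_1)$ and absorb the last term. Then we take the $L^n(\R)$ norm in the variable $a$. In this
norm, $\chi_a(t)$ is of size $N^{1/n}$, and $\chi_a(t)-\chi_a(s)$ is at most $4N^{1/n}\min(1,|t-s|/N)$. The
inequalities of Minkowski and Young give
\[
 \|y\|_n\le C\|f\|_n+C\|y\|_n\int_0^\infty\langle t\rangle^{-3/2}\min(1,t/N)\,dt\le C\|f\|_n+C'N^{-1/2}\|y\|_n .
\]
It remains to choose $N$ large.
\end{proof}

\section{Decay of the Acceleration}

\begin{lemma}\label{sub}
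There exist $L\ge1$ and $\overline v<2m$ such that $|p(t)|\le\overline v$ whenever $t\ge L$ and
$|\ddot q|\le1/L$ on $[t-L,t]$.
\end{lemma}
\begin{proof}
Otherwise there are $t_n\ge n$ such that $|\ddot q|\le1/n$ on $[t_n-n,t_n]$ and $p(t_n)\to v$ with $|v|\ge2m$.
We may assume that $\tau_{-q(t_n)}\psi(t_n)$ converges weakly in $L^2$ to some $\psi_\infty$. For each $s\ge0$ we
have $q(t_n)-q(t_n-s)\to vs$. By \eqref{Duh}, \eqref{disp} and \eqref{weak},
\[
 \langle\psi_\infty,\varphi\rangle=-i\int_0^\infty\langle e^{-is\Lambda_v}\rho,\varphi\rangle\,ds
\]
for all test functions $\varphi$. Replacing $\varphi$ by $\Lambda_v\varphi$ and integrating in $s$, we get
$\Lambda_v\psi_\infty=-\rho$. This contradicts (B).
\end{proof}

\begin{prop}\label{dec}
There is a $T$ such that $|p(t)|\le\overline v$ for $t\ge T$, and $\ddot q\in L^2(T,\infty)$. If $\psi(0)\in L^1$,
then moreover
\begin{equation}\label{32}
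 |\ddot q(t)|+\sup_{\|\varphi\|_X\le1}|\langle\Psi(t),\varphi\rangle|\le C\langle t\rangle^{-3/2},\qquad t\ge T .
\end{equation}
\end{prop}
\begin{proof}
{\it Step i)} Let $N,\ve$ be as in Lemma \ref{slow}. Suppose that $|\ddot q|\le\eta$ and $|p|\le\overline v$ on
$[T,T']$. On a subinterval of length at most $2N$, let $v$ be any value of $p$. Then $|p(s)-v|\le2N\eta$ and
$|q(t)-q(s)-v(t-s)|\le4N^2\eta$ there. Hence $|K(t,s)-K_v(t-s)|\le C_N\eta$. We fix $0<\eta\le1/L$ with
$C_N\eta\le\ve/2$. Then Lemma \ref{slow} applies to \eqref{Vol} on each such interval $[T,T']$.

{\it Step ii)} By Theorem \ref{mean}, there are $T_n\ge n$ with $\int_{T_n-n}^{T_n}|\ddot q|\,dt\le1/n$. Since
$\ddot q$ is Lipschitz, its maximum on $[T_n-n,T_n]$ tends to zero. By Lemma \ref{sub},
$|p(T_n)|\le\overline v$ for large $n$. We claim that
\begin{equation}\label{fs}
 \sup_{t\ge T_n}|f_{T_n}(t)|\to0,\qquad n\to\infty .
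\end{equation}
Write $T=T_n$. We apply the Duhamel formula to the solution, and also to the soliton which has the position $q(T)$
and the velocity $p(T)$ at the time $T$. This gives, weakly against functions from $X$,
\begin{align*}
 W_0(t-T)\Psi(T)=W_0(t)\psi(0)&-i\int_0^TW_0(t-T+s)\tau_{q(T-s)}\rho\,ds\\
 &+i\int_0^\infty W_0(t-T+s)\tau_{q(T)-sp(T)}\rho\,ds .
\end{align*}
We pair this with $\tau_{q(t)}\na\rho$. The first term tends to zero by \eqref{weak}. Both integrands are
$O(\langle s\rangle^{-3/2})$, uniformly in $t\ge T$. Their difference is $O(|q(T-s)-q(T)+sp(T)|)$, which tends to
zero for each $s$. This proves \eqref{fs}.

{\it Step iii)} Fix $T=T_n$ with $n$ large. Let $T'>T$ be any time such that $|\ddot q|\le\eta$ on $[T,T']$. This bound
also holds on $[T-L,T]$, so $|p|\le\overline v$ on $[T,T']$ by Lemma \ref{sub}. Then Lemma \ref{slow} in $L^\infty$
and \eqref{fs} give $|\ddot q|\le\eta/2$ on $[T,T']$. By continuity, $|\ddot q|\le\eta$ and $|p|\le\overline v$ on
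$[T,\infty)$. Now $f_T\in L^2(T,\infty)$ by \eqref{TT}. Hence $\ddot q\in L^2(T,\infty)$ by Lemma \ref{slow}.

{\it Step iv)} Let $\psi(0)\in L^1$. By \eqref{Duh} and \eqref{disp},
\begin{equation}\label{free}
 |\langle W_0(t-T)\Psi(T),\varphi\rangle|\le C_T\langle t\rangle^{-3/2}\|\varphi\|_X,\qquad t\ge T .
\end{equation}
So $f_T\in L^1$, and $\ddot q\in L^1(T,\infty)$ by Lemma \ref{slow}. For $t\ge T_1>T$, the function
$y=t^{3/2}\ddot q$ satisfies
\[
 y(t)+\int_{T_1}^t\tilde K(t,s)y(s)\,ds=t^{3/2}\Big[f_T(t)-\int_T^{\max(T_1,t/2)}K(t,s)\ddot q(s)\,ds\Big],
\]
where $\tilde K(t,s)=(t/s)^{3/2}K(t,s)$ for $s\ge t/2$, and $\tilde K(t,s)=0$ otherwise. The right side is bounded,
since $\ddot q\in L^1$. For large $T_1$ the kernel $\tilde K$ satisfies the hypotheses of Lemma \ref{slow}. Hence
$y$ is bounded. The bound for $\Psi$ in \eqref{32} now follows from \eqref{Psi}, \eqref{free} and \eqref{disp}.
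\end{proof}

\section{Soliton Asymptotics}

We now complete the proof of Theorem \ref{main}.

\medskip\noindent
{\bf Finite energy data.} The functions $\na_v\psi_{p(s)}$ and their first derivatives in $x$ are bounded in $X$.
By \eqref{Psi}, \eqref{TT} and Proposition \ref{dec}, $W_0(-t)\Psi(t)$ converges in $H^1$ to some $\Psi_+$, and
\begin{equation}\label{scat}
 \|\Psi(t)-W_0(t)\Psi_+\|_{H^1}\le C\|\ddot q\|_{L^2(t,\infty)}\to0 .
\end{equation}
The momentum of a soliton is $P(v)=v+\frac12\int k|\hat\rho|^2\om_v^{-2}dk$, and its derivative is
$P'(v)=M_v(0)\ge I$. Hence $|P(v)-P(v')|\ge|v-v'|$ in the ball $|v|<2m$. Conservation of momentum reads
\begin{equation}\label{mom}
 P(p(t))+\ell(t)+\Pi(\Psi(t))=\mathrm{const},\qquad\ell(t):=\Re\langle\Psi(t),-i\tau_{q(t)}\na\psi_{p(t)}\rangle .
\end{equation}
By \eqref{scat} and \eqref{weak}, $\Pi(\Psi(t))\to\Pi(\Psi_+)$ and $\ell(t)\to0$. So $P(p(t))$ converges, and
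therefore $p(t)\to v_+$ with $|v_+|\le\overline v$. Together with \eqref{scat} this proves statement i).

\medskip\noindent
{\bf Integrable data.} By \eqref{Psi} and \eqref{32},
\[
 \frac d{dt}\Pi(\Psi)=-\Re\langle-i\na(\ddot q\cdot\tau_q\na_v\psi_p),\Psi\rangle=O(t^{-3}),\qquad\ell(t)=O(t^{-3/2}).
\]
Then \eqref{mom} gives $P(p)-P(v_+)=-\ell+O(t^{-2})$. Hence
\begin{equation}\label{pv}
 p(t)-v_+=O(t^{-3/2}),\qquad M_{v_+}(0)(p(t)-v_+)=-\ell(t)+O(t^{-2}).
\end{equation}
To integrate $\ell$, put $\Xi_v=\Lambda_v^{-1}\na\psi_v$. Its Fourier transform is $-ik\hat\rho/\om_v^2$, so
$\Re\langle\pa_{v_l}\psi_v,\Xi_v\rangle=0$. Using \eqref{Psi} and \eqref{32} again, we find
\[
 \frac d{dt}\Re\langle\Psi,\tau_q\Xi_p\rangle
 =\Re\langle\Psi,i\tau_q\Lambda_p\Xi_p\rangle+\Re\langle\Psi,\tau_q(\ddot q\cdot\na_v)\Xi_p\rangle=-\ell+O(t^{-3}).
\]
Therefore $\int_t^\infty\ell\,ds=O(t^{-3/2})$, and \eqref{pv} yields $q(t)=v_+t+a_++O(t^{-1})$. It follows that
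$\|\tau_{q(t)}\psi_{p(t)}-\tau_{v_+t+a_+}\psi_{v_+}\|_{H^1}=O(t^{-1})$. The right side of \eqref{scat} is also
$O(t^{-1})$, by \eqref{32}. This proves statement ii). \qed

\section{Appendix}

\subsection*{A. Checking conditions (A), (B), (C)}

For $|v|\ge2m$ the set $\{\om_v=0\}$ is a sphere centered at $v/2$, or the single point $v/2$ if $|v|=2m$. The function
$1/\om_v$ is not square integrable near any point of this set. Since $\hat\rho$ is continuous, the condition in (B)
holds unless $\hat\rho\equiv0$ on this set.

For $|v|<2m$, $\nu>\mu_v$ and $e\in\C^3$, passing to the limit in \eqref{M} gives
\[
 \Im\big(M_v(i\nu)e\cdot\overline e\big)=-\frac\pi{2\nu^2}\int_{\om_v=\nu}|k\cdot e|^2|\hat\rho(k)|^2\frac{dS}{|\na\om_v|}.
\]
A nonzero linear function cannot vanish on an open piece of a sphere. So $M_v(i\nu)$ is invertible unless
$\hat\rho\equiv0$ on the sphere $\om_v=\nu$. These two observations prove Corollary \ref{cor} i).

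Let $\rho\not\equiv0$ and $e^{n|x|^2}\rho\in L^1$ for all $n$. Then $\hat\rho$ is entire and
$\log|\hat\rho(k)|\le o(|k|^2)$. Given $k_0$, choose a real unit vector $e$ such that $s\mapsto\hat\rho(k_0+se)$ is not
identically zero. By Jensen's formula it has $o(R^2)$ zeros in $|s|\le R$. Hence (A) holds, which completes the proof of
Theorem \ref{mean}.

Finally, let $\rho=\alpha\rho_0$ with $\alpha\ne0$ real. Suppose that $\hat\rho_0$ is radial and vanishes only for $|k|$
in a discrete set which does not contain $m$. Then $\hat\rho$ vanishes identically on no sphere with a nonzero center.
So (B) holds, and (C) can fail only for $v=0$ and countably many $\nu_j$. By symmetry,
$M_0(i\nu_j)=(1+\alpha^2c_j)I$ with $c_j$ independent of $\alpha$. Hence (C) holds for all $\alpha$ outside a countable
set. This proves Corollary \ref{cor} ii).

\subsection*{B. Circular orbits}

We prove Theorem \ref{circ}. The construction is an analogue of the radiationless orbits of Schott \cite{Sch}.
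Write $\om=k^2+m^2$, take $\Omega>2m^2$, and set
\[
 \rho=\alpha\rho_0,\qquad\hat\rho_0(k)=e^{-k^2}\sin(\pi\om/\Omega).
\]
Then $\rho_0$ is real and radial, and it is a sum of two complex Gaussians. The zeros of $\hat\rho_0$ are the spheres
$k^2=n\Omega-m^2$, $n\ge1$. So $N(k_0,R)\le2R^2/\Omega$, which is at most $\ve R^2$ for large $\Omega$. By Appendix A, (B)
and (C) hold for all $\alpha$ outside a countable set.

Let $q(t)=R(\cos\Omega t,\sin\Omega t,0)$, and let $(k_\perp,\vartheta,k_3)$ be the cylindrical coordinates of $k$.
With the Bessel functions $J_n$,
\[
 e^{-ik\cdot q(t)}=\sum_{n\in\mathbb Z}(-i)^nJ_n(Rk_\perp)e^{in(\vartheta-\Omega t)} .
\]
Hence the first equation of \eqref{S} has the periodic solution
\[
 \hat\psi(k,t)=\sum_{n\in\mathbb Z}\frac{\hat\rho(k)}{n\Omega-\om}(-i)^nJ_n(Rk_\perp)e^{in(\vartheta-\Omega t)} .
\]
It belongs to $C^1(\R,H^2)$, since $|\hat\rho_0/(n\Omega-\om)|\le\pi e^{-k^2}/\Omega$ and
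$|J_n(x)|\le|x/2|^{|n|}/|n|!$. The field rotates rigidly with the particle, so it suffices to check the second equation
at $t=0$. The force is $-\na U(q(0))$, where $U(q')=\Re\langle\psi(0),\tau_{q'}\rho\rangle$. In cylindrical coordinates
$(R',\vartheta',q_3')$,
\[
 U=\alpha^2\sum_n\cos(n\vartheta')\int\frac{\hat\rho_0^2\,J_n(Rk_\perp)J_n(R'k_\perp)\cos(k_3q_3')}{n\Omega-\om}\,dk .
\]
This function is even in $\vartheta'$ and in $q_3'$. So the force is radial, and the second equation of \eqref{S} reduces to
\begin{equation}\label{bal}
 \Omega^2R=\alpha^2S(R),\qquad S(R):=\sum_n\int\frac{\hat\rho_0^2\,k_\perp(J_nJ_n')(Rk_\perp)}{n\Omega-\om}\,dk .
\end{equation}
The function $S$ is smooth. It is bounded, because $\sum J_n^2=1$ and $\sum(J_n')^2=1/2$. Further, $S(0)=0$, and only
$n=0,\pm1$ contribute to $S'(0)$. We get
\[
 \Omega^2S'(0)=\frac{\Omega^4}2\int\frac{k_\perp^2\hat\rho_0^2\,dk}{\om(\Omega^2-\om^2)}
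 \ \longrightarrow\ \frac{\pi^2}2\int k_\perp^2\,\om\,e^{-2k^2}dk>0,\qquad\Omega\to\infty,
\]
by dominated convergence, since $\sin^2(\pi x)\le Cx^2|1-x^2|$. Fix $\Omega$ large. Then $S>0$ on a maximal interval
$(0,R_*)$ with $R_*\le\infty$, and $\Omega^2R/S(R)\to\infty$ as $R\to R_*$. Hence \eqref{bal} has a solution $R>0$ for every
sufficiently large $\alpha$. It remains to choose such an $\alpha$ outside the countable set above. \qed

\end{document}
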